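\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Gal}{\mathop{\rm Gal}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\begin{center}
{\bf Descent by functions on the curve, without Weil reciprocity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.2in}

\noindent
Mathematics Subject Classification: 11G30 (primary); 11G10, 14H40 (secondary)

\vspace{.2in}

\noindent
{\bf Abstract}

Schaefer proved that evaluating suitable functions at the rational divisors
of a curve computes the coboundary map of an isogeny onto its Jacobian,
composed with a Weil pairing and a Kummer map. We give a short proof of this
theorem. The isogeny pulls back to a covering of the curve on which the
functions acquire roots, and we evaluate those roots at a lift of the divisor.
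The proof uses no reciprocity law, no formula for the Weil pairing in terms
of functions on the curve, and no reduction to multiplication by an integer.
The curve need not have a rational point.

\section{Introduction}
\label{intro}

Selmer groups are defined by Galois cohomology, but for Jacobians they are
usually computed by evaluating functions on the curve. The main theorem of
\cite{Sc}, Theorem 2.3 there, connects the two. The proof in \cite{Sc} and
the streamlined one in \cite{BPS} both start from an expression for the Weil
pairing in terms of functions on the curve. That expression rests on a
reciprocity law and is a theorem in its own right. Here we work instead from
the definition of the pairing. Our main tool is that a function with no zeros
or poles on a connected projective curve is constant.

Throughout, $K$ is a field of characteristic 0, such as a number field or one
of its completions. We fix a smooth, projective, geometrically connected
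curve $C$ over $K$ with Jacobian $J$, an isogeny $\phi:A\to J$ over $K$, and
a positive integer $q$ that kills the kernel $A[\phi]$. Points, divisors and
functions are taken over $\Kb$ unless we say otherwise. We write $(f)$ for
the divisor of a function $f$ and $[D]$ for the class of a divisor $D$.

In Section~\ref{maps} we define the maps to be compared, and in
Section~\ref{conv} we fix conventions. The proof is in Section~\ref{eom}.
In Section~\ref{ext} we note that it also covers descent maps with values
modulo scalars. Section~\ref{lit} reviews the earlier proofs and the ideas
that we have borrowed.

\section{The comparison theorem}

\subsection{The maps $F$ and $k\circ w\circ\delta$}
\label{maps}

The setting is that of \cite[\S 2]{Sc}. Write $\hat\phi:\hat J\to\hat A$ for
the dual isogeny and $\lambda:J\to\hat J$ for the canonical principal
polarization. Both are defined over $K$. Put
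$\Psi=\lambda^{-1}(\hat J[\hat\phi])$, a subgroup of $J[q]$.

Fix a $\Gal(\Kb/K)$-stable set $\{D_1,\ldots,D_n\}$ of divisors of degree 0
on $C$ whose classes lie in $\Psi$. (In \cite{Sc} the classes span $\Psi$; we
will not need this.) For $\sigma\in\Gal(\Kb/K)$, define the index $\sigma i$
by $D_{\sigma i}=\sigma D_i$. Let $\sigma$ act on $L'=\Kb^{\,n}$ by
$(\sigma z)_{\sigma i}=\sigma(z_i)$, and let $L$ be the $K$-algebra of
invariants.

\medskip
\noindent
{\bf Definition:} We call a $K$-rational divisor of degree 0 on $C$
{\em good} if it has no point in common with any $D_i$.
\medskip

Choose functions $f_i$ with $(f_i)=qD_i$. For a good divisor
$R=\sum n_PP$, put
\[
F(R)=\prod_P\bigl(f_1(P),\ldots,f_n(P)\bigr)^{n_P}\in L'^{\ast}.
\]
Since $\sum n_P=0$, this does not depend on how the $f_i$ are scaled.

On the cohomological side we have three maps,
\[
J(K)/\phi A(K)\stackrel{\delta}{\longrightarrow}H^1(K,A[\phi])
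\stackrel{w}{\longrightarrow}H^1(K,\mu_q(L'))
\stackrel{k}{\longrightarrow}L^\ast/L^{\ast q}.
\]
The coboundary map $\delta$ sends a point $\phi(a)\in J(K)$, where
$a\in A(\Kb)$, to the class of $\sigma\mapsto\sigma a-a$. The map $w$ is
induced by
\[
w(T)=\bigl(e_\phi(T,\lambda[D_1]),\ldots,e_\phi(T,\lambda[D_n])\bigr)
\qquad(T\in A[\phi]),
\]
where $e_\phi$ is the Weil pairing. The Kummer isomorphism $k$ sends the
class of $\sigma\mapsto\sigma\beta/\beta$ to $\beta^q$, for any
$\beta\in L'^\ast$ with $\beta^q\in L^\ast$.

\subsection{Conventions for $\lambda$ and the Weil pairing}
\label{conv}

The material here is standard. We spell it out because the theorem depends
on the signs.

Fix a point $O\in C(\Kb)$ and define $j:C\to J$ by $j(P)=[P-O]$. The
polarization $\lambda$ sends $z$ to the class of $t_z^\ast\Theta-\Theta$,
where $\Theta$ is a theta divisor and $t_z$ is translation by $z$. The
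autoduality of the Jacobian says that $j^\ast:\hat J\to J$ is the inverse of
$-\lambda$ (see \cite[Theorem 6.6 and Lemma 6.9]{Mi}). In terms of divisors,
if $E$ is a divisor on $J$ that represents $-\lambda[D]$ and whose support
does not contain $j(C)$, then
\begin{equation}
\label{auto}
[j^\ast E]=[D].
\end{equation}

Let $T\in A[\phi]$ and $Q\in\hat J[\hat\phi]$. If $E$ is a divisor on $J$
representing $-Q$, then $\phi^\ast E$ is the divisor of a function $g$ on
$A$. The Weil pairing is defined by
\begin{equation}
\label{weil}
g(x+T)=e_\phi(T,Q)\,g(x).
\end{equation}
Another choice of $E$ multiplies $g$ by a function pulled back from $J$, and
so gives the same constant. It is immediate from (\ref{weil}) that $e_\phi$
is bimultiplicative and Galois-equivariant. Hence $w$ is a homomorphism of
Galois modules from $A[\phi]$ to $\mu_q(L')$.

In \cite{Sc} the definition is written on the dual side, as $h(y+Q)/h(y)$,
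where $(h)$ is the pullback by $\hat\phi$ of a divisor on $\hat A$
representing $T$. Let us check that this is the same number. Let
${\cal P}_J$ and ${\cal P}_A$ be Poincar\'e divisors on $J\times\hat J$ and
$A\times\hat A$. By the definition of $\hat\phi$, there is a function $G$ on
$A\times\hat J$ with
\[
(G)=(\phi\times1)^\ast{\cal P}_J-(1\times\hat\phi)^\ast{\cal P}_A.
\]
For a general point $(x_0,y_0)$ we may take
\[
g(x)=\frac{G(x,y_0)}{G(x,y_0+Q)},\qquad h(y)=\frac{G(x_0,y)}{G(x_0+T,y)}.
\]
Indeed, in $(g)$ the terms from ${\cal P}_A$ cancel, leaving the pullback of
a divisor representing $y_0-(y_0+Q)$. In $(h)$ the terms from ${\cal P}_J$
cancel, leaving the pullback of a divisor representing $(x_0+T)-x_0$. With
these choices, $g(x_0+T)/g(x_0)$ and $h(y_0+Q)/h(y_0)$ are the same quotient
of four values of $G$.

\subsection{Equality of the maps}
\label{eom}

Pulling $\phi$ back along $j$ gives the covering
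\[
Y=\{(P,x)\in C\times A\;:\;\phi(x)=[P-O]\},\qquad\pi(P,x)=P.
\]
The map $\pi:Y\to C$ is finite and \'etale because $\phi$ is. So $Y$ is a
smooth projective curve over $\Kb$, and each of its components maps onto $C$.
The group $A[\phi]$ acts on $Y$ by translating $x$, and its orbits are the
fibers of $\pi$.

\begin{lemma}
\label{root}
Let $D$ be a divisor of degree 0 on $C$ with $[D]\in\Psi$. There is a
function $r_D$ on $Y$, unique up to a constant factor, such that
\[
(r_D)=\pi^\ast D\quad\mbox{and}\quad
r_D(P,x+T)=e_\phi(T,\lambda[D])\,r_D(P,x)\ \mbox{ for all }T\in A[\phi].
\]
If $(f)=qD$, then $r_D^{\,q}$ is a constant multiple of $f\circ\pi$.
\end{lemma}

\begin{proof}
Represent $-\lambda[D]$ by a divisor $E$ on $J$ whose support misses the
point $j(O)$, and let $(g)=\phi^\ast E$. By (\ref{auto}) there is a function
$u$ on $C$ with $(u)=D-j^\ast E$. Put $r_D(P,x)=u(P)g(x)$. Since
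$\phi(x)=j(P)$ on $Y$, the divisor of $r_D$ is
$\pi^\ast(u)+\pi^\ast j^\ast E=\pi^\ast D$. The second property is
(\ref{weil}).

The quotient of two functions with these properties is $A[\phi]$-invariant
and has no zeros or poles, and the same is true of $r_D^{\,q}/(f\circ\pi)$.
Such a function is constant on each component of $Y$. The constants agree
because every component meets the orbit $\pi^{-1}(O)$.
\end{proof}

\begin{thm}[Schaefer]
\label{main}
If $R$ is a good divisor, then $F(R)\in L^\ast$ and
\[
F(R)\equiv k\circ w\circ\delta([R])\pmod{L^{\ast q}}.
\]
Consequently, if every element of $J(K)/\phi A(K)$ is represented by a
$K$-rational divisor, then $F$ induces a well-defined homomorphism from
$J(K)/\phi A(K)$ to $L^\ast/L^{\ast q}$, and this homomorphism is
$k\circ w\circ\delta$.
\end{thm}

\begin{proof}
Let $r=(r_{D_1},\ldots,r_{D_n})$. Away from the divisors $\pi^\ast D_i$, it
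takes values in $L'^\ast$ and satisfies $r(P,x+T)=w(T)\,r(P,x)$. Write
$R=\sum n_PP$, choose a point $(P,x_P)$ of $Y$ over each $P$ in the support
of $R$, and put
\[
a=\sum_P n_Px_P,\qquad\beta=\prod_P r(P,x_P)^{n_P}.
\]
Since $\sum n_P=0$, we have $\phi(a)=[R]$ and, by Lemma~\ref{root},
$\beta^q=F(R)$. It suffices to show that
\begin{equation}
\label{goal}
\sigma\beta=w(\sigma a-a)\,\beta\qquad\mbox{for all }\sigma\in\Gal(\Kb/K).
\end{equation}
For then $\beta^q$ is Galois-invariant, and $k\circ w\circ\delta([R])$ is its
class by the definitions of $\delta$, $w$ and $k$.

Fix $\sigma$ and choose $b\in A(\Kb)$ with $\phi(b)=[\sigma O-O]$. The
conjugate curve $\sigma Y$ is given by $\phi(x)=[P-\sigma O]$. So
$(P,x)\mapsto(P,x+b)$ is an isomorphism from $\sigma Y$ to $Y$ that respects
the projections to $C$ and the actions of $A[\phi]$. As $e_\phi$ and
$\lambda$ are Galois-equivariant, it carries the conjugate of $r_{D_i}$ to a
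function with the two properties that characterize $r_{\sigma D_i}$. By the
uniqueness in Lemma~\ref{root}, there is a $c\in L'^\ast$, independent of
$(P,x)$, with
\begin{equation}
\label{conj}
\sigma\bigl(r(P,x)\bigr)=c\,r(\sigma P,\sigma x+b).
\end{equation}

Since $R$ is $K$-rational, we have $n_{\sigma P}=n_P$. The points
$(\sigma P,\sigma x_P+b)$ and $(\sigma P,x_{\sigma P})$ lie in the same fiber
of $\pi$, so $T_P=\sigma x_P+b-x_{\sigma P}$ is in $A[\phi]$ and
\[
\sigma\bigl(r(P,x_P)\bigr)=c\,w(T_P)\,r(\sigma P,x_{\sigma P}).
\]
Raise this to the power $n_P$ and multiply over all $P$. Because
$\sum n_P=0$, the factor $c$ disappears and $\sum n_PT_P=\sigma a-a$. This
gives (\ref{goal}).

The second statement follows because, by weak approximation in the function
field $K(C)$, every $K$-rational divisor of degree 0 is linearly equivalent
to a good one.
\end{proof}

The hypothesis of the second statement is Assumption I of \cite{Sc} for the
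field $K$. Thus Theorem~\ref{main} gives \cite[Theorem 2.3]{Sc} in full, over
a number field and over any field containing it. We did not have to know
beforehand that $F$ respects linear equivalence. That fact,
\cite[Lemma 2.1]{Sc}, is now a consequence of the theorem.

\subsection{Extension of the argument}
\label{ext}

For some curves, such as $y^2=f(x)$ with $f$ of even degree, the convenient
descent map takes values in $L^\ast/L^{\ast q}K^\ast$. The comparison theorem
for such maps is due to Poonen and Schaefer \cite{PS} and, in general, to
Bruin, Poonen and Stoll \cite{BPS}. The proof above applies to them as well.

Suppose now that $\{D_i\}$ is a Galois-stable set of divisors of a common
degree with $[D_i-D_1]\in\Psi$, and that $(f_i)=qD_i-M$ for a $K$-rational
divisor $M$. We require good divisors to avoid $M$ too, and define $L'$, $L$
and $F$ as before. Let $H=L'^\ast/\Kb^\ast$, with $\Kb^\ast$ embedded
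diagonally. By Hilbert's Theorem 90, its group of invariants is
$L^\ast/K^\ast$. So the $q$th power map on $H$ has an injective coboundary
map
\[
\kappa:L^\ast/L^{\ast q}K^\ast\to H^1(K,H[q]).
\]
Define $w:A[\phi]\to H[q]$ by
$w(T)=\bigl(e_\phi(T,\lambda[D_i-D_1])\bigr)_i$. Replacing $D_1$ by another
member of the set changes this $n$-tuple by a scalar, so $w$ is
Galois-equivariant.

\begin{prop}
In this situation, $\kappa(F(R))=w\circ\delta([R])$ for every good divisor
$R$.
\end{prop}

\begin{proof}
Put $r_i=r_{D_i-D_1}$ and $r=(r_1,\ldots,r_n)$, and define $a$ and $\beta$ as
in the proof of Theorem~\ref{main}. Then $\beta^q$ is $F(R)$ divided by its
first coordinate, so $\beta^q=F(R)$ in $H$. By Lemma~\ref{root}, the
isomorphism $\sigma Y\to Y$ carries the conjugate of $r_i$ to a constant
multiple of $r_{\sigma i}/r_{\sigma1}$. The denominator does not depend on
$i$, so (\ref{conj}) holds in $H$. As before, this gives (\ref{goal}) in $H$,
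which is the assertion.
\end{proof}

\section{Proofs in the literature}
\label{lit}

Schaefer's proof in \cite{Sc} treats multiplication by $q$ first. It divides
the class of $R$ by $q$ and evaluates the resulting cocycle by the formula
\[
e_q([E_1],\lambda[E_2])=h_2(E_1)/h_1(E_2),\qquad(h_i)=qE_i.
\]
See \cite{Ho} for a proof that this formula gives the Weil pairing. Weil
reciprocity is used twice, to show that $F$ is well defined and to identify
the Kummer class. The passage from $q$ to $\phi$ then uses a second isogeny
and the compatibility of $e_q$ with $e_\phi$. For cyclic covers of the line,
similar computations are made on a generalized Jacobian in \cite[\S 9]{PS}
and \cite[\S 4]{SvL}.

Bruin, Poonen and Stoll \cite[\S 6]{BPS} shorten the comparison by organizing
it in a commutative diagram, and they allow varieties of any dimension. Their
argument also treats multiplication by $q$ first. It depends on
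\cite[\S 4]{BPS}, where Lang reciprocity is used to express the Weil pairing
in terms of zero-cycles and to reconcile its definitions. The proof of
Theorem~\ref{main} uses none of these reciprocity laws, formulas or
reductions. Beyond the definitions of the maps, the one fact about Jacobians
that it quotes is the identification (\ref{auto}) of $\hat J$ with
${\rm Pic}^0(C)$ over $\Kb$.

Our model is the classical argument for an elliptic curve
\cite[Theorem X.1.1]{Si}, where $Y=A$ and one can take $b=0$. Pulling an
isogeny back to the curve is also classical; see \cite[\S 9]{Mi}. The closest
work we know in higher genus is that of Creutz
\cite[Theorem 4.4, case $i=1$]{Cr}, who uses roots of the descent functions on
a pulled-back covering to treat divisors of degree 1. His coverings are
defined over $K$, and he works with generalized Jacobians and an extension of
the pairing formula displayed above. What we add is the observation that in
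degree 0 the covering is needed only over $\Kb$. Conjugation changes $Y$ by
the translation $b$ and $r$ by the constant $c$, and both cancel on a divisor
of degree 0.

\end{document}
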